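# Criticality of Continuous Spins at the Long-Range to Short-Range Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $O(N)$ spins with $N\ge2$ and couplings $r^{-d-\sigma}$, in the classical plane and in the quantum rotor chain, at a small distance $\delta=\sigma_*-\sigma$ from the end of the long-range regime. For $N=2$ we find a weakly coupled fixed point at which vortices and long bonds screen each other. It exists below $\sigma_*=7/4$, and we obtain $1/\nu=A\sqrt\delta-\kappa\delta+\dots$ and the slope of the dynamical exponent $z$ in closed form. At $\sigma=7/4$ the correlation length grows as $\exp(c\ln^2t)$. Above it, the intermediate Berezinskii–Kosterlitz–Thouless (BKT) phase opens with an exponentially small width. For $N\ge3$, where $\sigma_*=2$, we compute $z$ and $1/\nu$ through order $\delta^2$.

## I. Introduction

Power-law couplings can change the universality class of a spin system without spoiling its thermodynamics. We consider unit vectors with $N\ge2$ components in the classical plane,

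$$H=-\frac J2\sum_{i\ne j}\frac{\mathbf S_i\cdot\mathbf S_j}{|i-j|^{2+\sigma}},\tag1$$

and in the zero-temperature rotor chain,

$$H_R=-\frac J2\sum_{i\ne j}\frac{\hat{\mathbf n}_i\cdot\hat{\mathbf n}_j}{|i-j|^{1+\sigma}}+\frac U2\sum_i\mathcal L_i^2 .\tag2$$

Ferromagnetic short-range (SR) couplings may be added to either. Three regimes are expected [1–4]:

- for $\sigma\le1$ in the plane and $\sigma\le2/3$ in the chain, the exponents are those of mean field theory;
- from there up to $\sigma_*$, they take long-range (LR) values that depend on $\sigma$;
- above $\sigma_*$, the disordered phase ends as in the SR model, with a BKT transition for $N=2$ and no transition for $N\ge3$.

Sak's criterion gives $\sigma_*=7/4$ for $N=2$ and $\sigma_*=2$ for $N\ge3$. We write $\delta=\sigma_*-\sigma$.

Defenu, Codello, Ruffo and Trombettoni [1] estimated the LR exponents with a truncated functional renormalization group (RG) and with effective dimensions. For $N=2$ their truncation puts the threshold at $\sigma=2$, and they leave the BKT end of the line open. Perturbative results for the quantum models are available near the upper critical dimension [4–6].

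Near $\sigma_*$, Behan, Rastelli, Rychkov and Zan [7] expanded around the SR conformal theory. Rong [8] recently did so for the quantum Ising chain, to first order in $\delta$. These expansions start from an isolated SR critical point, which models (1) and (2) lack.

For $N=2$, the lowest-order RG predicts a BKT phase between order and disorder when $7/4<\sigma<2$ [9,10]. Its stability is examined in real space in Ref. [11]. The authors of Ref. [9] note that their approach cannot characterize the transition for $\sigma<7/4$. Large simulations find no intermediate phase, and report a finite $\nu$ at $\sigma=7/4$ [12]. For $N\ge3$, the one-loop flow in the plane goes back to Sak [13], and a one-loop treatment of the damped quantum sigma model is given in Ref. [14].

This leaves four problems:

- *(a)* to construct the $N=2$ fixed point for $\sigma<7/4$ and find its exponents;
- *(b)* to describe the transition at $\sigma=7/4$ and the opening of the BKT phase;
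- *(c)* to go beyond one loop for $N\ge3$ and test the effective dimension;
- *(d)* to obtain $z$ and $\nu$ for the quantum chain at every $N\ge2$.

Section II treats *(a)* and *(b)*, Section III treats *(c)*, and Section IV treats *(d)*. The main numerical coefficients are:

| Model | $z$ | $1/\nu$ |
|---|---|---|
| plane, $N=2$ | | $2.913\sqrt\delta-2.270\,\delta$ |
| chain, $N=2$ | $1-0.7268\,\delta$ | $1.758\sqrt\delta-0.845\,\delta$ |
| plane, $N=3$ | | $0.7071\,\delta+0.4268\,\delta^2$ |
| chain, $N=3$ | $1-\delta/3-2\delta^2/27$ | $0.4343\,\delta+0.1661\,\delta^2$ |

We regard the lowest-order flows, and the first-order term for the $N\ge3$ plane, as known. To our knowledge the $N=2$ exponents, the two singularities of Section II D and the $\delta^2$ terms are new.

The derivations are controlled perturbative RG calculations, not constructive proofs. They apply directly when the LR tail is weak. For a pure power law we make the usual universality assumption that the critical trajectory reaches the same fixed point.

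## II. RG Approach to the Classical Long-Range XY Model

### A. Bonds and vortices

At large distances the $N=2$ model is described by

$$S=\frac K2\int d^2x\,(\nabla\theta)^2-\lambda\int_{|x-x'|>a}\frac{d^2x\,d^2x'}{a^4}\Big(\frac a{|x-x'|}\Big)^{2+\sigma}e^{i\theta(x)}e^{-i\theta(x')},\tag3$$

together with unit vortices of fugacity $y$ and hard core $a$. We call each insertion of the second term a bond.

Operators are normalized so that their Gaussian two-point function is $(a/R)^{2\Delta^0}$. With $\eta_K=1/(2\pi K)$, the spin has $\Delta_S^0=\eta_K/2$ and the vortex has $\Delta^0_V=1/(2\eta_K)$. At $\sigma=7/4$ and $\eta_K=1/4$ the couplings $K$, $y$ and $\lambda$ are marginal. All other symmetric couplings are irrelevant.

We raise $a$ to $ae^{dl}$ and denote $d/dl$ by a prime. This step involves only processes of size $a$, so the two distant ends of a bond renormalize independently [3,7]. Hence

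$$(\ln\lambda)'=2-\sigma-2\Delta_S,\qquad(\ln y)'=2-\Delta_V,\tag4$$

where $\Delta_S$ and $\Delta_V$ are the running dimensions. We need them to first order in $\lambda$ and $y^2$.

### B. Effects of short dipoles

Following Kosterlitz [15], we remove the bonds and neutral vortex pairs whose length lies in $[a,ae^{dl}]$. Such a dipole has ends at $x\pm r/2$ in complex coordinates, with $|r|=a$. Its weight is $2\pi f\,dl\,d^2x/a^2$, where $f=\lambda$ for a bond and $f=y^2$ for a pair.

Let $G(R)$ be the correlator of a probe operator at $0$ and its conjugate at $R$. A dipole multiplies it by

$$F=\frac{\Phi(x)}{\Phi(x-R)},\qquad\Phi(x)=\Big(\frac{x+r/2}{x-r/2}\Big)^{p}\Big(\frac{\bar x+\bar r/2}{\bar x-\bar r/2}\Big)^{\bar p}.\tag5$$

For a bond and a spin probe, $p=\bar p=\eta_K/2$. For a pair and a vortex probe, $p=\bar p=1/(2\eta_K)$. In the two mixed cases, $p=-\bar p=1/2$. The shell contributes

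$$d\ln G=\frac{2\pi f\,dl}{a^2}\int d^2x\,\langle F-1\rangle,\tag6$$

where the brackets average over the direction of $r$.

We split the plane into two discs of radius $R_0$ around the probes and the remainder, with $a\ll R_0\ll|R|$. Outside the discs, put $E=1/x-1/(x-R)$. After symmetrizing in $\pm r$,

$$F-1\simeq p\bar p\,a^2|E|^2+\tfrac12\big(p^2r^2E^2+\text{c.c.}\big),\qquad\int|E|^2=4\pi\ln\frac{|R|}{R_0},\qquad\int E^2=2\pi\frac{\bar R}R.\tag7$$

Inside a disc only one factor of $\Phi$ matters, and the integral does not depend on the direction of $r$. Set $r=1$ and consider $I(\epsilon)=\int d^2x\,\Phi\,|x^2-\frac14|^{-2\epsilon}$, continued analytically in $\epsilon$. For integer $\alpha-\bar\alpha$ and $\beta-\bar\beta$, the complex beta integral [16] is

$$\int d^2x\,x^\alpha\bar x^{\bar\alpha}(1-x)^\beta(1-\bar x)^{\bar\beta}=\pi\frac{\Gamma(1+\alpha)\Gamma(1+\beta)\Gamma(-1-\bar\alpha-\bar\beta)}{\Gamma(-\bar\alpha)\Gamma(-\bar\beta)\Gamma(2+\alpha+\beta)}.$$

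It gives $I=\pi Q\,\Gamma(2\epsilon-1)/\Gamma(2-2\epsilon)$, where

$$Q=\frac{\Gamma(1+p-\epsilon)\Gamma(1-p-\epsilon)}{\Gamma(\epsilon+p)\Gamma(\epsilon-p)}\quad(\bar p=p),\qquad Q=\frac{\Gamma(1+p-\epsilon)^2}{\Gamma(p+\epsilon)^2}\quad(\bar p=-p).$$

Expanding, $I=\pi p\bar p\,[1/(2\epsilon)+h+O(\epsilon)]$, with

$$h(p,p)=2\psi(2)-\psi(1+p)-\psi(1-p),\qquad h(p,-p)=2\psi(2)-\psi(p)-\psi(1+p).\tag8$$

The region $|x|>R_0$ contributes $-\pi R_0^2+\pi p\bar p\,[1/(2\epsilon)-2\ln R_0]$ to $I$. Therefore each disc contributes $\pi p\bar p\,a^2[2\ln(R_0/a)+h]$ to the integral in (6). Adding the three regions, $R_0$ cancels:

$$\frac{d\ln G}{dl}=8\pi^2f\,p\bar p\Big[\ln\frac{|R|}a+\frac h2\Big]+4\pi^2f\,p^2\big\langle\cos2(\arg R-\arg r)\big\rangle.\tag9$$

The last term vanishes in the plane. The logarithm renormalizes $\Delta^0$, and the constant renormalizes the amplitude of the probe. Summing over both kinds of dipole,

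$$\eta_K'=2\pi^2(y^2-\eta_K^2\lambda),\qquad\Delta=\Delta^0-2\pi^2\sum f\,p\bar p\,h.\tag{10}$$

Spin and vortex probes give the same equation for $\eta_K$, as they must. At $\eta_K=1/4$, Eq. (8) gives

$$h_e\equiv h(\tfrac18,\tfrac18)=8\ln2+2\sqrt2\ln(1+\sqrt2)-6,\qquad h_m\equiv h(\tfrac12,-\tfrac12)=4\ln2.\tag{11}$$

Equation (8) does not cover a vortex probe next to a vortex pair, where the hard core matters. That process adds a $y^3$ term to $y'$. We write it in the form (10), with $p\bar p=4$ and an unknown constant $h_v$. This constant belongs to the SR model, and two independent facts determine it.

First, set $\lambda=0$, $Y=\pi^2y^2$ and $s=2-\Delta_V^0$. Then $s'=16Y(1-s)$ and $Y'=2Y(s+8h_vY)$. On the separatrix,

$$Y=\frac{s^2}{16}\Big[1+\frac{2+h_v}3s\Big],\qquad s'=s^2+\frac{h_v-1}3s^3.$$

The cubic coefficient is invariant under $s\to s+O(s^2)$, and its universal value is $-1/2$ [17]. Thus $h_v=-1/2$.

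Second, add a field $\cos4\theta$ with the same fugacity as the vortices. At $\eta_K=1/4$ this produces an exactly marginal self-dual line [18]. By (10), marginality requires $h_v=h(2,-2)$. Equation (8) gives $h(2,-2)=\psi(2)-\psi(3)=-1/2$. The agreement of the two values tests the constant in (9).

### C. The critical exponents

Let $u=\eta_K-1/4$ and $\Lambda=\pi^2\lambda/16$. Equations (4) and (10) become

$$\begin{aligned}u'&=2Y-2\Lambda(1+8u),\\(\ln Y)'&=16\,(u+h_vY-h_m\Lambda),\\(\ln\Lambda)'&=\delta-u+h_e\Lambda-h_mY.\end{aligned}\tag{12}$$

The first line omits terms quadratic in $(Y,\Lambda)$ and terms of order $u^2\Lambda$. The other two omit terms quadratic in $(u,Y,\Lambda)$.

Without the $h$ terms there is a whole line of fixed points, $u=0$ and $Y=\Lambda$, at $\delta=0$, and no interacting fixed point at $\delta\ne0$. The $h$ terms lift this degeneracy. Up to $O(\delta^2)$,

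$$Y_*=\Lambda_*=\frac\delta B,\qquad u_*=(h_m-h_v)\frac\delta B,\qquad B=2h_m-h_v-h_e,$$

and the explicit value is

$$B=\frac{13}2-2\sqrt2\ln(1+\sqrt2)=4.00710.\tag{13}$$

Since $B>0$, the fixed point is physical for $\sigma<7/4$. By (4), it has $\eta=2\Delta_S=2-\sigma$.

In the variables $(u,\ln Y,\ln\Lambda)$ the stability matrix is

$$\begin{pmatrix}-16Y_*&2Y_*&-2Y_*\\16&16h_vY_*&-16h_mY_*\\-1&-h_mY_*&h_eY_*\end{pmatrix},\tag{14}$$

with relative errors $O(\delta)$ in each entry. To leading order:

- its trace is $(h_e-24)Y_*=(8\ln2-\frac{47}2-B)Y_*$;
- the sum of its principal $2\times2$ minors is $-34Y_*$;
- its determinant is $32BY_*^2$.

The small eigenvalue is the ratio of the last two quantities, $-16\delta/17$. The other two have product $-34Y_*+O(\delta^2)$, and the trace fixes their sum. Exactly one eigenvalue is positive, and

$$\boxed{\frac1\nu=\sqrt{\frac{34\,\delta}B}-\kappa\,\delta+O(\delta^{3/2}),\qquad\kappa=\frac{47-16\ln2}{4B}+\frac1{34}.}\tag{15}$$

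The leading correction-to-scaling exponent is $\omega=16\delta/17+O(\delta^2)$. Along the unstable direction either $Y$ or $\Lambda$ runs away, so the transition is directly from disorder to LR order. A square-root law of the same type is known for the classical LR Ising chain [15].

### D. The threshold and the BKT window

For $\delta\le0$ we separate fast and slow variables, $q=\ln(Y/\Lambda)$ and $P=Y^{1/17}\Lambda^{16/17}$. Near $q=0$, the leading terms of (12) are

$$q'=17u-\delta+O(P),\qquad u'=2Pq+O(uP),\qquad(\ln P)'=\tfrac{16}{17}(\delta-BP).\tag{16}$$

On the critical trajectory, $u$ and $q$ are $O(P+|\delta|)$ and $P$ obeys the last equation.

A reduced distance $t$ from criticality produces a displacement $q_1$, which satisfies $q_1''=34Pq_1$ to leading order. For $\delta^2\ll P\ll1$ the coefficient varies slowly, and the WKB solution is

$$\ln|q_1(l)|=\ln|t|+\int_0^l\sqrt{34P}\,dl+O(\ln P).\tag{17}$$

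The error includes the $O(P)$ correction to the growth rate, because $\int P\,dl=O(\ln P)$.

**At $\sigma=7/4$.** Here $P\simeq17/(16Bl)$, so the integral in (17) equals $17\sqrt{l/(2B)}$. Once $q_1$ is of order one, the flow reaches strong coupling after a further interval $O(P^{-1/2})=O(\sqrt l)$. Hence

$$\ln\xi=\frac{2B}{289}\,\ln^2|t|\,\Big[1+O\Big(\frac{\ln|\ln|t||}{|\ln|t||}\Big)\Big].\tag{18}$$

This divergence is faster than any power and slower than the BKT law. At criticality (4) gives $2\Delta_S=1/4+1/l$, so $G(R)\propto R^{-1/4}/\ln R$.

**Above $\sigma=7/4$.** The Gaussian fixed points with $\delta<u<0$ are now stable, and they form the BKT phase. The trajectory $q\simeq0$ ends among them, at $u\simeq\delta/17$.

When $P$ is of order $\delta^2$, rescale $u$ by $|\delta|$, $P$ by $\delta^2$ and $l$ by $1/|\delta|$. This removes $\delta$ from the leading equations. At that stage, the basin of the BKT phase therefore has a width in $q_1$ that is independent of $\delta$.

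To find its width in $t$, we divide by the amplification (17). Starting from a value $P_0$ independent of $\delta$,

$$\int\sqrt{34P}\,dl=\frac{17\sqrt{34}}{16}\int_0^{P_0}\frac{dP}{\sqrt P\,(|\delta|+BP)}=\frac{17\pi}{16}\sqrt{\frac{34}{B|\delta|}}+O(1).$$

The range $P\lesssim\delta^2$ contributes only $O(1)$. At fixed tail amplitude, the width $\Delta t$ of the BKT phase thus obeys

$$\boxed{\ln\Delta t=-\frac{17\pi}{16}\sqrt{\frac{34}{B(\sigma-7/4)}}+O\big(\ln(\sigma-\tfrac74)\big).}\tag{19}$$

The coefficient of $(\sigma-7/4)^{-1/2}$ is $9.72$. The phase predicted in Ref. [9] exists, but it is exponentially narrow.

The slow flow also bears on simulations. A finite system measures $\eta_{\rm eff}=2\Delta_S$. Up to observable-dependent terms of order $P'/P$, it also measures the positive eigenvalue $y_+$ of (14) with $Y_*$ replaced by $P$. Equations (4) and (16) relate the two without a free parameter:

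$$BP=\delta+\tfrac{17}{16}(\eta_{\rm eff}-2+\sigma),\qquad y_+=\sqrt{34P}-\kappa BP.\tag{20}$$

Inserting the published values of $\eta$ gives:

| $\sigma$ | $\eta$, Ref. [12] | $1/\nu$, Ref. [12] | $y_+$ from (20) |
|---|---|---|---|
| 1.25 | 0.743(10) | 0.95(2) | 0.93 |
| 1.75 | 0.329(14) | 0.66(4) | 0.65(4) |
| 1.875 | 0.288(10) | 0.60(2) | 0.53(5) |
| 2 | 0.25(1) | 0.50(3) | 0.3(1) |

The errors in the last column only propagate those of $\eta$. This comparison is an illustration, since truncation errors are not controlled at these values of $\delta$. The agreement is lost at $\sigma=2$, where $P$ is no longer slow. It does show that the exponents measured at $\sigma=7/4$ are compatible with Sak's threshold.

## III. Classical Models with $N\ge3$

### A. Effects of short bonds

Put $m=N-2$ and $g=1/(2\pi K)$. In the $\overline{\rm MS}$ scheme the SR sigma model has [19]

$$(\ln g)'=mg(1+g)+O(g^3),\qquad2\Delta_S=(N-1)g+O(g^3).$$

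A shell of bonds with vector $r$, $|r|=a$, changes the kernel of the action to

$$\Omega(k)=Kk^2+w(1-\cos k\cdot r),\qquad b\,dl\equiv\frac{wa^2}{4K}.$$

Both $g$ and $b$ will be $O(\delta)$, and each loop costs a factor $g$. The tree-level effect of the shell is linear in $b$. At next-to-leading order, the only new input is therefore one loop at first order in $b$.

Apply a field $H$ and let $G_k=1/(\Omega(k)+H)$. For any kernel, the one-loop magnetization and transverse inverse propagator are

$$M=1-\frac{N-1}2\int_kG_k,\qquad\Gamma(p)=\Omega(p)+\frac HM+\int_k[\Omega(p+k)-\Omega(k)]\,G_k .$$

The combination $\rho_{ij}=\frac12M^2\partial_i\partial_j\Gamma(0)$ is invariant under field rescalings. It equals

$$\rho_{ij}=\tfrac12\partial_i\partial_j\Omega(0)\Big[1-(N-1)\int_kG_k\Big]+\tfrac12\int_kG_k\,\partial_i\partial_j\Omega(k).\tag{21}$$

Choose the subtraction scale $\mu=2e^{-\gamma}/a$ and set $L=\ln(\mu\sqrt{K/H})$. At $w=0$ and small $H$, the expansions of the Bessel functions $K_0$ and $K_1$ give

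$$\int_kG_k\to gL,\qquad\int_kG_k\cos k\cdot r=gL,\qquad\int_kG_k^2\,(1-\cos k\cdot r)=\frac{ga^2}{4K}\Big(L+\frac12\Big),$$

where the arrow denotes minimal subtraction. To first order in the shell,

$$dM=\frac{N-1}2\,gb\Big(L+\frac12\Big)dl,\qquad d\rho_{ij}=Kb\Big[2\hat r_i\hat r_j(1-mgL)+mg\Big(L+\frac12\Big)\delta_{ij}\Big]dl.\tag{22}$$

We match this to a local model with stiffness tensor $K_{ij}$ and field amplitude $Z$. That model has $M=Z[1-(N-1)gL/2]$ and $\rho_{ij}=K_{ij}(1-mgL)$, with $g$ and $L$ evaluated at $K=\sqrt{\det K_{ij}}$.

Write $dK_{ij}=K(\varepsilon\delta_{ij}+\tau_{ij})$ with $\tau$ traceless. Then $d(gL)=-\varepsilon g(L-\frac12)$. On comparing with (22), all terms containing $L$ cancel, and

$$\varepsilon=b(1+mg)\,dl,\qquad\tau_{ij}=b\,(2\hat r_i\hat r_j-\delta_{ij})\,dl,\qquad d\ln Z=\frac{N-1}2\,gb\,dl.\tag{23}$$

In the plane $\tau_{ij}$ averages to zero. The coupling $b$ is proportional to $g$ times the tail amplitude, which obeys (4). Therefore

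$$\begin{aligned}(\ln g)'&=mg(1+g)-b(1+mg),\\(\ln b)'&=\delta-(m+1)\,g(1-b)+(\ln g)',\end{aligned}\tag{24}$$

up to cubic terms.

### B. The critical exponents and the effective dimension

With $g_0=\delta/(m+1)$, the fixed point is $g_*=g_0(1+mg_0)$ and $b_*=mg_0(1+g_0)$. The stability matrix has trace $2mg_0^2$ and determinant $-m(m+1)g_0^2(1+g_0)$. Its positive eigenvalue is

$$\boxed{\frac1\nu=\sqrt{\frac{N-2}{N-1}}\;\delta+\Big[\frac{N-2}{(N-1)^2}+\frac{\sqrt{N-2}}{2(N-1)^{3/2}}\Big]\delta^2+O(\delta^3).}\tag{25}$$

The $1/N$ expansion [2] provides an independent check. In $d=2$, with $A(x)=\Gamma(1-x)/\Gamma(x)$, its first order can be written as

$$\frac1\nu=\delta+\frac4N A(\tfrac\delta2)^2A(1-\delta)\Big[1-2A(\tfrac\delta2)A(1-\delta)A(2-\delta)A(\tfrac{3\delta}2-1)\Big].$$

For small $\delta$ this is $\delta+(-\frac12\delta+\frac32\delta^2)/N$. Both coefficients agree with (25).

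The effective dimension of Ref. [1] is defined by $D=2[2-\eta_{SR}(D)]/\sigma$, with $\nu=(2-\eta_{SR})\nu_{SR}/\sigma$. Using $1/\nu_{SR}\simeq D-2$ and $\eta_{SR}\simeq(D-2)/(N-2)$, it predicts $1/\nu\simeq\delta(N-2)/(N-1)$. For $N=3$ this is 29% below the leading term of (25). The percent-level accuracy reported in Ref. [1] does not extend to this limit.

## IV. The Quantum Rotor Chains

### A. Anisotropy effects

The Euclidean action of (2) is local in the time $\tau$, and all its bonds point along $x$. The stiffnesses $K_x$ and $K_\tau$ therefore flow differently. As in Refs. [8,20], the running of the velocity $v=\sqrt{K_x/K_\tau}$ determines $z$.

Let $e^l$ be the spatial cutoff. The temporal cutoff is $e^l/v$, so $z=1-(\ln v)'$. The local part of the action is isotropic in the coordinates $(x/\sqrt v,\ \tau\sqrt v)$. In these coordinates the logarithm of the cutoff grows by $(1+z)\,dl/2$, so every SR term in the flow acquires the factor $(1+z)/2$.

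The tail carries one time integral and two space integrals. Equation (4) becomes

$$(\ln\lambda)'=1+z-\sigma-2\Delta_S,\tag{26}$$

and $2\Delta_S=1+z-\sigma$ at an LR fixed point.

The scalar parts of (9) and (23) do not depend on the direction of the bond. They carry over unchanged if $\lambda$ and $b$ denote the total weight of the shell. The spin-two parts no longer average to zero, and they renormalize $v$.

### B. The critical exponents

**The case $N=2$.** Since $G\propto(x^2/v+v\tau^2)^{-\Delta^0}$, a change of velocity gives $d\ln G=\Delta^0\cos(2\arg R)\,d\ln v$. For a bond, $p^2/\Delta^0=\eta_K/2$ with either probe. The last term of (9) then yields

$$(\ln v)'=2\pi^2\eta_K\lambda\simeq8\Lambda.$$

In (26), the term $z$ contributes $-8\Lambda$. The factor $(1+z)/2$ multiplying $2\Delta_S^0\simeq1/4$ contributes $+\Lambda$. In the other two lines of (12), the changes are of the order already omitted.

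The chain therefore obeys (12) with $h_e$ replaced by $h_e-7$. This amounts to replacing $B$ by

$$B_q=B+7=\frac{27}2-2\sqrt2\ln(1+\sqrt2)=11.00710.$$

Equations (15), (18) and (19) hold with this replacement, and $t$ now measures the distance from the critical value of $U$. In particular,

$$\boxed{z=1-\frac{8\delta}{B_q}+O(\delta^2),\qquad\frac1\nu=\sqrt{\frac{34\,\delta}{B_q}}-\Big[\frac{47-16\ln2}{4B_q}+\frac1{34}\Big]\delta+O(\delta^{3/2}).}\tag{27}$$

The coefficients in (18) and (19) become $0.0762$ and $5.87$.

Exchanging $x$ and $\tau$ gives the super-Ohmic chain, with exponents $1/z$ and $z\nu$. Simulations of that model found nearly equal dynamical exponents for XY and $Z_4$ spins, the latter being equivalent to two Ising chains [21]. This fits the closeness of our slope $8/B_q=0.727$ to the Ising value $0.720$ of Ref. [8].

**The case $N\ge3$.** The tensor $\tau_{ij}$ in (23) gives $(\ln v)'=b$, so $z=1-b$. Multiplying the SR terms by $1-b/2$ and using (26),

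$$\begin{aligned}(\ln g)'&=mg(1+g)-b\big(1+\tfrac32mg\big),\\(\ln b)'&=\delta-b-(m+1)\,g\big(1-\tfrac32b\big)+(\ln g)'.\end{aligned}\tag{28}$$

The fixed point satisfies

$$b=mg\big[1+(1-\tfrac32m)g\big],\qquad\delta=(2m+1)g-\tfrac12m(6m+1)g^2.$$

Eliminating $g$,

$$\boxed{z=1-\frac{N-2}{2N-3}\,\delta-\frac{(N-1)(N-2)}{(2N-3)^3}\,\delta^2+O(\delta^3).}\tag{29}$$

The stability matrix has trace $-mg+\frac32m(m+1)g^2$ and determinant $-m(2m+1)g^2+m(6m^2-m-1)g^3$. With $W=\sqrt{9m^2+4m}$, its positive eigenvalue is

$$\boxed{\frac1\nu=\frac{W-m}{2(2m+1)}\,\delta+\frac{m}{4(2m+1)^3}\Big[8m+3+\frac{8m^2+13m+4}W\Big]\delta^2+O(\delta^3).}\tag{30}$$

As $N\to\infty$ both $\delta^2$ terms vanish, and we recover the exact spherical values $z=\sigma/2$ and $1/\nu=1-\sigma/2$ [22].

The effective dimension $2d/\sigma+1$ of Ref. [1] predicts $1/\nu\simeq\delta/2$ for every $N$. By (30), this holds only at $N=\infty$. For $N=3$ the coefficient is $(\sqrt{13}-1)/6$.

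## V. Conclusions

We have obtained controlled expansions at the SR end of the LR regime for every $N\ge2$, in the classical plane and in the quantum chain. Near $\sigma_*$ they replace the truncated estimates of Ref. [1] by asymptotically exact ones. They also cover the continuous symmetries that the Ising analysis of Ref. [8] does not reach.

For $N=2$, the direct transition is governed by a fixed point at which vortices and bonds balance. One constant, $B$ in the plane or $B+7$ in the chain, fixes the exponents below $\sigma=7/4$, the singularity at $\sigma=7/4$ and the width of the BKT phase above it. The exponential smallness of that width offers a way to reconcile the phase diagram of Ref. [9] with the simulations of Ref. [12].

For $N\ge3$, the exponents are now known through second order in $2-\sigma$, and the effective dimension fails already at first order.

These results are asymptotic in $\delta$. They do not by themselves give precise exponents in the middle of the LR regime. For that purpose they would have to be combined with the expansions at the mean-field end [2,5].
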